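\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}

\title{Darcy's law for the evolutionary incompressible Navier--Stokes system with arbitrarily placed holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

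\begin{document}
\maketitle

\begin{abstract}
We study the evolutionary incompressible Navier--Stokes system in a three dimensional domain perforated by about $\e^{-3}$ holes of size $\e^\alpha$, $1<\alpha<3$. The holes have arbitrary positions and may overlap. For spherical holes and $\alpha\ge 3/2$ we determine exactly which configurations lead to the Darcy law known from the periodic case: the holes must be equidistributed below the screening length, their short range Coulomb interaction must vanish in measure, and the usual Poincar\'e inequality must hold. The exponent $3/2$ is sharp. For holes of general shape and all $1<\alpha<3$ the same criterion holds under mild separation conditions. Under the criterion the velocity converges strongly, up to an explicit initial layer. The main tool is a construction of solenoidal fields from straight lines that miss the holes.
\end{abstract}

\section{Introduction}

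\subsection{Background}

We consider a viscous incompressible fluid flowing past many small identical holes, and we ask for which positions of the holes the limit is Darcy's law.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. The model hole $T_0\subset\overline B(0,1)$ is a compact set with $0$ in its interior. The parameter $\e$ tends to zero along a sequence, and the size $a=a_\e$ of the holes satisfies
\begin{equation}\label{size}
\e^3\ll a\ll\e,\qquad\text{so that}\qquad \e\ll\sigma:=(\e^3/a)^{1/2}\ll1 .
\end{equation}
Here $\ll$ means that the quotient tends to zero. The standard choice is $a=\e^\alpha$ with $1<\alpha<3$. The number $\sigma$ is the screening length, see \cite{HV}. Given centers $x_1,\dots,x_{N}\in\Omega$ depending on $\e$, put
\[
\Omega_\e=\Omega\setminus\bigcup_i(x_i+aT_0),\qquad \nu_\e=\e^3\sum_i\delta_{x_i}.
\]
Our only standing assumption on the centers is that they have a limit density:
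\begin{equation}\label{density}
\nu_\e\rightharpoonup\rho\dd x\ \text{ as measures on }\R^3,\qquad \rho,\ 1/\rho\in L^\infty(\Omega),\qquad \rho=0\ \text{ outside }\Omega .
\end{equation}

For periodic holes and steady flows, Darcy's law is due to Tartar \cite{Ta} when $a\sim\e$ and to Allaire \cite{Al1,Al2} in the range \eqref{size}. For the evolutionary Navier--Stokes system, Mikeli\'c \cite{Mi} treated $a\sim\e$, and Feireisl, Namlyeyeva and Ne\v casov\'a \cite{FNN} obtained Brinkman's law for $a\sim\e^3$. Our starting point is the paper of Lu and Yang \cite{LY}. They proved weak convergence to Darcy's law for periodic holes and $1<\alpha<3$, with a factor $\sigma^2$ in front of the time derivative. Convergence rates for regular limits were later obtained by H\"ofer \cite{Ho} and by Basari\'c, Oschmann and Pan \cite{BOP}, and for the Stokes system by Jing, Lu and Prange \cite{JLP}. These works also assume periodicity.

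Non-periodic holes have mostly been studied in the Brinkman regime, see for instance \cite{Hi,GH}. H\"ofer and H\"ubner-Rosenau \cite{HH} treat independent random centers with $\alpha>2$ in the inviscid limit, outside the Darcy regime. In the range \eqref{size} the closest result is that of Giunti \cite{Gi}. She derives Darcy's law for the steady Stokes system with Poisson centers and random radii, using a bound on the number of overlapping holes of comparable size. All these results give sufficient conditions. Our aim is a deterministic condition that is also necessary, with no restriction on overlaps.

For $T>0$ and a fixed viscosity $\mu>0$ we consider
\begin{equation}\label{NS}
\begin{cases}
\tau_\e\partial_tu_\e+\dive(u_\e\otimes u_\e)-\mu\Delta u_\e+\nabla p_\e=f_\e,\quad \dive u_\e=0&\text{in }\Omega_\e\times(0,T),\\
u_\e=0&\text{on }\partial\Omega_\e\times(0,T),\\
u_\e|_{t=0}=u^0_\e .
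\end{cases}
\end{equation}

We write $\|\cdot\|_q$ for the $L^q$ norm in space, $(\cdot,\cdot)$ for the $L^2$ product, $B_r=B(0,r)$, and
\[
\|z\|_\sigma^2=\|z\|_2^2+\sigma^2\|\nabla z\|_2^2 .
\]
Let $\cV(O)$ be the space of smooth solenoidal fields with compact support in an open set $O$. The closures of $\cV(\Omega_\e)$ in $H^1$ and $L^2$ are $V_\e$ and $H_\e$. The closure of $\cV(\Omega)$ in $L^2$ is $H$, and $\mathbb P$ is the orthogonal projection onto $H$. Fields are extended by zero, and $L^qL^2$ stands for $L^q(0,T;L^2(\Omega))$.

\begin{defn}
A finite energy weak solution of \eqref{NS} is a field $u_\e\in C_{\rm weak}([0,T];H_\e)\cap L^2(0,T;V_\e)$ with $u_\e(0)=u_\e^0\in H_\e$ such that
\[
\tau_\e\tfrac{\rm d}{{\rm d}t}(u_\e,z)+(u_\e\cdot\nabla u_\e,z)+\mu(\nabla u_\e,\nabla z)=(f_\e,z)\quad\text{in }\mathcal D'(0,T)
\]
for every $z\in V_\e$, and such that for almost every $t$
\[
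\frac{\tau_\e}2\|u_\e(t)\|_2^2+\mu\int_0^t\|\nabla u_\e\|_2^2\le\frac{\tau_\e}2\|u_\e^0\|_2^2+\int_0^t(f_\e,u_\e).
\]
\end{defn}

The Galerkin method gives such solutions in every bounded open set.

\subsection{Main results}

We assume throughout that
\begin{equation}\label{data}
\tau_\e\ge\sigma^2,\quad \kappa_\e:=\sigma^2\tau_\e\to\kappa\in[0,\infty),\qquad \tau_\e^{1/2}\sigma^{-1}u_\e^0\to w^0\ \text{in }L^2,\quad f_\e\to f\ \text{in }L^2L^2 .
\end{equation}
For $\tau_\e=\sigma^2$ these are the assumptions of \cite{LY}.

For $e\in\R^3$ let $W^\infty e$ minimize $\|\nabla w\|_2$ over the closure, in this norm, of the set of $w\in\cV(\R^3)$ with $w=e$ near $T_0$. The resistance matrix $M$ is defined by $Me\cdot e'=(\nabla W^\infty e,\nabla W^\infty e')$. It is positive definite, and $M=6\pi\Id$ for the unit ball. Its inverse is the permeability tensor of \cite{LY}, see \cite{Al2}. We put $|e|_M^2=Me\cdot e$. The limit system is
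\begin{equation}\label{Darcy}
\kappa\partial_tu+\mu\rho Mu+\nabla p=f,\quad\dive u=0\ \text{ in }\Omega\times(0,T),\qquad u\cdot n=0\ \text{ on }\partial\Omega\times(0,T),
\end{equation}
with $u(0)=\kappa^{-1/2}w^0$ if $\kappa>0$. Equivalently, $\kappa u'+\cL u=\mathbb Pf$, where $\cL=\mu\mathbb P\rho M$ is bounded, self-adjoint and coercive on $H$.

We use four conditions on the holes. The first two form the criterion.
\begin{itemize}
\item[(E)] There are lengths $s=s_\e\ll\sigma$ such that
\begin{gather}
\rho_\e(x):=\frac{\nu_\e(B(x,s))}{|B_s|}\to\rho\quad\text{in }L^1(\R^3),\label{E1}\\
\e^3\sum_i\min\{1,U_i\}\to0,\qquad U_i:=\sum_{j\ne i,\ |x_j-x_i|<2s}\frac a{|x_j-x_i|}.\label{E2}
\end{gather}
\item[(P)] $\|z\|_2\le C\sigma\|\nabla z\|_2$ for all $z\in V_\e$, with $C$ independent of $\e$.
\item[(I)] For each fixed $L$, only $o(\e^{-3})$ centers have another center within distance $La$.
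\item[(S)] There are a constant $m_0$ and closed balls of radii at most $m_0a$, with disjoint open doubles, such that all but $o(a^{-2})$ of the holes lie in one of these balls.
\end{itemize}
Since $\rho_\e$ vanishes outside a set of measure $N|B_s|$, condition \eqref{E1} forces $s\ge c\e$. Also $o(\e^{-3})=o(a^{-2})$ when $a=O(\e^{3/2})$. Therefore
\begin{equation}\label{impl}
\text{(E)}\Longrightarrow\text{(I)},\qquad\text{and}\qquad\text{(I)}\Longrightarrow\text{(S)}\quad\text{if }a=O(\e^{3/2}).
\end{equation}

\begin{theorem}\label{thm1}
Assume {\rm(E)} and {\rm(S)}; the latter is automatic if $a=O(\e^{3/2})$. If $\kappa=0$, assume also {\rm(P)}. Let $u_\e$ be finite energy weak solutions with data as in \eqref{data}, and let $\bar v_\e$ solve \eqref{Darcy} with $\kappa_\e$ in place of $\kappa$. Then
\begin{equation}\label{strong}
\|\sigma^{-2}u_\e-\bar v_\e\|_{L^2L^2}+\kappa_\e^{1/2}\|\sigma^{-2}u_\e-\bar v_\e\|_{L^\infty L^2}\to0 .
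\end{equation}
In particular, let $u$ solve \eqref{Darcy}. If $\kappa>0$, then $\sigma^{-2}u_\e\to u$ in $L^\infty L^2$. If $\kappa=0$, then
\begin{equation}\label{layer}
\sigma^{-2}u_\e-\kappa_\e^{-1/2}\exp(-t\cL/\kappa_\e)w^0\to u\quad\text{strongly in }L^2L^2 .
\end{equation}
\end{theorem}

For the converse, fix $\tau_\e$ with $\kappa=0$, for example $\tau_\e=\sigma^2$. We say that \emph{Darcy's law holds} if, for all data as in \eqref{data} and all finite energy weak solutions, $\sigma^{-2}u_\e$ converges weakly in $L^2L^2$ to the solution of \eqref{Darcy}. This is the conclusion of \cite{LY} for the velocity. It follows from \eqref{layer}, because the initial layer tends weakly to zero.

\begin{theorem}\label{thm2}
If Darcy's law holds, then {\rm(P)} holds. If moreover {\rm(I)} and {\rm(S)} hold, then so does {\rm(E)}.
\end{theorem}

For balls the side conditions can be removed when $\alpha\ge3/2$, and only then.

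\begin{theorem}\label{thm3}
{\rm(i)} Let $T_0=\overline B(0,1)$ and $a=O(\e^{3/2})$. For arbitrary centers satisfying \eqref{density}, Darcy's law holds if and only if {\rm(E)} and {\rm(P)} hold. In that case the convergence is strong in the sense of \eqref{layer}.

{\rm(ii)} Let $a\gg\e^{3/2}$. For every $T_0$ there are centers satisfying \eqref{density} with $\rho=1$, as well as {\rm(E)} and {\rm(P)}, such that $\sigma^{-2}u_\e\rightharpoonup0$ in $L^2L^2$ for all data as in \eqref{data}.
\end{theorem}

\begin{remark}\label{rem-per}
The $\e$-periodic array satisfies (S), and it satisfies (P) by \cite[Part II, Lemma 3.4.1]{Al1}. It satisfies (E) for any $\e\ll s\ll\sigma$, because $U_i\le Cs^2/\sigma^2$. Conditions (E) and (P) survive the addition of any $o(\e^{-3})$ further holes. Indeed, $V_\e$ only shrinks, and for every point $y$ the sum of $\min\{1,a/|x_i-y|\}$ over the lattice points in $B(y,2s)$ is bounded uniformly.
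\end{remark}

\begin{remark}
Theorem \ref{thm1} also applies to the unscaled system, $\tau_\e=1$, with $u^0_\e$ merely bounded in $L^2$, provided the energy inequality holds from almost every initial time. Fix $t_0\in(0,T)$. By (P), $\int_0^T\|u_\e\|_2^2\le C\sigma^2$. Restarting at a time before $t_0/2$ at which $\|u_\e\|_2\le C\sigma$ gives $\int_{t_0/2}^T\|u_\e\|_2^2\le C\sigma^4$. Along a subsequence, $\sigma^{-1}u_\e(t_1)\to0$ for almost every $t_1\in(t_0/2,t_0)$, and the theorem applies from such a time. Hence $\sigma^{-2}u_\e\to u$ strongly in $L^2(t_0,T;L^2)$.
\end{remark}

\begin{remark}
We do not know whether Darcy's law implies (I) for non-spherical holes when $\alpha\ge3/2$. For $\alpha<3/2$ the order $a^{-2}$ in (S) is optimal, since that many holes can form a wall, but we do not claim that (S) is necessary. We make no statement on $p_\e$, which is not determined up to one constant when $\Omega_\e$ is disconnected.
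\end{remark}

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of the three theorems. Constants $C,c>0$ do not depend on $\e$.

\subsection{Solenoidal fields carried by lines}

Overlapping holes cannot be treated one at a time. However, if their total cross section is small, most straight lines miss them, and we let the fluid move along those lines. The representation of a field by segments underlies Bogovski\u\i's formula \cite[Section III.3]{Ga}. Segments avoiding a set of small area are used for Korn inequalities in \cite{CCF}.

Let $\mathrm d\theta$ be the uniform probability measure on $\mathbb S^2$, and put $\langle g\rangle(x)=\int\theta\,g(\theta,x)\dd\theta$. We need the averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS}:
\begin{equation}\label{aver}
\|\langle g\rangle\|_{H^{1/2}(\R^3)}\le C\big(\|g\|_{L^2(\mathbb S^2\times\R^3)}+\|\theta\cdot\nabla g\|_{L^2(\mathbb S^2\times\R^3)}\big).
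\end{equation}
It follows from the Cauchy--Schwarz inequality in Fourier variables, since $\int(1+(\theta\cdot\xi)^2)^{-1}\dd\theta\le C(1+|\xi|)^{-1}$.

Fix $\varphi\in\cV(\R^3)$ and finitely many open cubes $Q_j$ with connected union $O$. Fix $0\le\eta_j\in C_c^\infty(Q_j)$ such that $\sum\eta_j\le1$, with equality on the support of $\varphi$.

\begin{lemma}\label{lem-lines}
Let $K$ be a compact subset of a union $K'$ of $n$ closed balls of radius $b$, and put $A=nb^2$. Let $\chi_j(\theta,x)\in[0,1]$ be measurable and constant along each line $x+\R\theta$. Assume $\chi_j=1$ if this line meets $K\cap Q_j$, and $\chi_j=0$ if it misses $K'$. Put
\[
\Gamma_j=3\int\theta\otimes\theta\,\chi_j\dd\theta,\qquad\Gamma=\sum_j\eta_j\Gamma_j,\qquad\text{so that }0\le\Gamma\le\Id .
\]
If $A\le c$, there is a field $r$ vanishing outside $O$ such that $w=\varphi-\Gamma\varphi+r$ is solenoidal in $\R^3$, vanishes on $K$, and
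\[
\|\Gamma_j\|_2^2+\|r\|_{H^{1/2}}^2\le CA^{3/2},\qquad\|r\|_\infty\le CA^{3/8},\qquad\|\Gamma\varphi\|_{H^{1/2}}^2\le CA .
\]
The constants depend only on $\varphi$, the $Q_j$ and the $\eta_j$.
\end{lemma}

\begin{proof}
Let $m(x)$ be the measure of the set of $\theta$ for which $x+\R\theta$ meets $K'$. If $y_i$ are the centers of the balls, then $m\le\min\{1,C\sum b^2|x-y_i|^{-2}\}$. The function $|x|^{-2}$ belongs to the normable space $L^{3/2,\infty}$, so $|\{m>t\}|\le C(A/t)^{3/2}$. Hence
\[
\int_Om\le CA,\qquad\|m\|_4^4\le\|m\|_2^2\le CA^{3/2}.
\]
Put $g_j=3\eta_j\,\theta\cdot\varphi$. Then $\varphi=\sum\langle g_j\rangle$ and $\Gamma\varphi=\sum\langle g_j\chi_j\rangle$. The bound on $\Gamma\varphi$ follows from \eqref{aver}, and the bound on $\Gamma_j$ from $|\Gamma_j|\le3m$.

Let $Xh(\theta,x)$ be the integral of $|h|$ over $(x+\R\theta)\cap O$. Polar coordinates and H\"older's inequality give
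\begin{equation}\label{Xray}
\|Xh\|_{L^2(\mathbb S^2\times O)}\le C\|h\|_2,\qquad\sup_x\int Xh\dd\theta\le C\|h\|_4 .
\end{equation}
Let $V(x,z)=1$ if the line through $x$ and $z$ misses $K$, and $V(x,z)=0$ otherwise. Put $G=\{m\le c_1\}$ and $G_j=G\cap Q_j$. We fix $c_1>0$ so small that
\begin{equation}\label{visible}
\int_{Q_j}V(x,z)\dd z\ge\tfrac34|Q_j|\qquad\text{for }x\in G_j .
\end{equation}
Note that $|\R^3\setminus G|\le CA^{3/2}$.

\emph{Step 1: moving the divergence into $G$.} Consider a line of direction $\theta$ and its chord $\ell$ in $Q_j$. Let $h=\theta\cdot\nabla g_j$, and let $\bar h$ be the mean of $h$ over $\ell\cap G$, or zero if this set is null. Define $\tilde g_j$ on the line as the primitive of $1_{\ell\cap G}(h-\bar h)$ that vanishes outside $\ell$.

If the line misses the support of $\eta_j$, then $\tilde g_j=g_j=0$ on it. Otherwise $|\ell|\ge c$. Since $h$ is bounded and $\int_\ell h=0$, we then have $|\bar h|\le C|\ell\setminus G|$. As $1_{\R^3\setminus G}\le m/c_1$, it follows that in $Q_j$
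\[
|\tilde g_j-g_j|\le CXm,\qquad|\theta\cdot\nabla(\tilde g_j-g_j)|\le C(m+Xm).
\]
The field $w^1=\sum\langle\tilde g_j(1-\chi_j)\rangle$ vanishes on $K$ and outside $O$. By \eqref{aver} and \eqref{Xray}, the difference $r^1=w^1-(\varphi-\Gamma\varphi)$ satisfies the bounds claimed for $r$. The function
\[
d:=\dive w^1=\sum_j\int(\theta\cdot\nabla\tilde g_j)(1-\chi_j)\dd\theta
\]
has mean zero and vanishes outside $G\cap O$. Since $\sum\int\theta\cdot\nabla g_j\dd\theta=\dive\varphi=0$, we have $|d|\le C(m+\int Xm\dd\theta)$. Thus $\|d\|_2\le CA^{3/4}$ and $\|d\|_4\le CA^{3/8}$.

\emph{Step 2: removing the divergence.} Write $d=\sum d_j$, where $d_j$ has mean zero, vanishes outside $G_j$, and satisfies $|d_j|\le|d|+C\|d\|_1$. To obtain this, cut $d$ into pieces supported in the cubes. Then transfer the masses along a spanning tree of the intersection graph of the cubes, using the normalized indicators of the sets $G_j\cap G_k$. For small $A$ these sets have measure at least $c$.

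By \eqref{visible}, $Z(x,y):=\int_{Q_j}V(x,z)V(y,z)\dd z\ge|Q_j|/2$ for $x,y\in G_j$. For $x\in G_j$ and $z\in Q_j$ put
\[
\Lambda(x,z)=\frac1{|G_j|}\int_{G_j}\big(d_j(x)-d_j(y)\big)\frac{V(x,z)V(y,z)}{Z(x,y)}\dd y,
\]
and let $\Lambda=0$ elsewhere. Then $\int\Lambda\dd z=d_j(x)$, and $\int\Lambda\dd x=0$ by antisymmetry. Moreover $|\Lambda(x,z)|\le C(|d(x)|+\|d\|_1)$. Define
\[
\gamma_j(\theta,x)=4\pi\int_0^\infty\!\!\int_0^\infty\Lambda(x-t\theta,x+t'\theta)(t+t')^2\dd t\dd t' .
\]
This function vanishes for $x\in K$ and, by convexity, for $x\notin Q_j$. For every smooth function $q$, polar coordinates give
\[
(\langle\gamma_j\rangle,\nabla q)=\iint\Lambda(x,z)\big(q(z)-q(x)\big)\dd x\dd z=-(d_j,q).
\]
Hence $\dive\langle\gamma_j\rangle=d_j$. Differentiation along the line gives
\[
\theta\cdot\nabla\gamma_j=4\pi\int_0^\infty\big(\Lambda(x,x+t\theta)-\Lambda(x-t\theta,x)\big)t^2\dd t .
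\]
Therefore $|\gamma_j|\le C(Xd+\|d\|_1)$ and $|\theta\cdot\nabla\gamma_j|\le C(|d|+Xd+\|d\|_1)$. By \eqref{aver} and \eqref{Xray}, the field $r=r^1-\sum\langle\gamma_j\rangle$ has all the required properties.
\end{proof}

\begin{corollary}\label{cor}
Let $O'$ be a domain, and fix $\varphi\in\cV(O')$ and $R\ge1$. For each $\e$ let $y_1,\dots,y_n$ be any points, with $n\e^3\to0$ and $na^2\to0$. For small $\e$ there are $\varphi'\in\cV(O')$, supported in a fixed compact subset of $O'$ and vanishing on all $B(y_i,Ra)$, such that
\[
\|\varphi'-\varphi\|_2+\sigma\|\nabla\varphi'\|_2\to0 .
\]
Moreover, there are fields $\xi=\xi_\e$ with
\begin{equation}\label{noamp}
\|\varphi'-(\varphi-\xi)\|_\infty\to0,\qquad|\xi|_M^2\le M\xi\cdot\varphi\ \text{ pointwise}.
\end{equation}
In particular $\xi$ and $\varphi'$ are uniformly bounded.
\end{corollary}

\begin{proof}
The map $\varphi\mapsto M^{1/2}\varphi(M^{-1/2}\cdot)$ preserves solenoidal fields. After enlarging $R$, we may thus replace $M$ by $\Id$. Apply Lemma \ref{lem-lines} with cubes compactly contained in $O'$, with $K=K'=\bigcup\overline B(y_i,(R+1)a)$, and with $\chi_j$ the indicator of the lines meeting $K$. Let $\omega_a\ge0$ be a mollifier supported in $B_a$. Put $\varphi'=w*\omega_a$ and $\xi=(\Gamma*\omega_a)\varphi$. Then $\varphi'\to\varphi$ in $L^2$, and
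\[
\sigma^2\|\nabla\varphi'\|_2^2\le C\sigma^2\big(1+a^{-1}\|w-\varphi\|_{H^{1/2}}^2\big)\le C(\sigma^2+n\e^3).
\]
Finally, \eqref{noamp} follows from $\|r\|_\infty\to0$ and $0\le\Gamma*\omega_a\le\Id$.
\end{proof}

\subsection{Correction near the holes}\label{sec-corr}

The other holes are handled locally, as in the method of oscillating test functions \cite{Ta,CM,Al1}.

Let $\psi\in H^1(B(y,2r))$ be solenoidal. Let $\zeta$ be a standard cut-off, equal to $1$ on $B(y,3r/2)$ and supported in $B(y,7r/4)$. Let $\mathcal B$ be the Bogovski\u\i{} operator of the annulus between these balls. It is a right inverse of the divergence, bounded from mean-free $L^q$ to $W_0^{1,q}$ for $1<q<\infty$, see \cite[Section III.3]{Ga}. The field $\cC_{y,r}\psi=\zeta\psi-\mathcal B(\nabla\zeta\cdot\psi)$ is solenoidal, has compact support in $B(y,2r)$, and equals $\psi$ on $B(y,3r/2)$. Scaling and the cases $q=2,4$ give, with norms over $B(y,2r)$,
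\begin{equation}\label{cut}
\|\nabla\cC_{y,r}\psi\|_2\le C(\|\nabla\psi\|_2+r^{-1}\|\psi\|_2),\qquad\|\cC_{y,r}\psi\|_\infty\le C\|\psi\|_\infty .
\end{equation}

Assume (I) and (S). By (I) we can choose $b=b_\e$ and a set $J$ of indices such that
\begin{equation}\label{J}
a\ll b\ll\e,\qquad N-\#J=o(\e^{-3}),\qquad|x_i-x_j|\ge4b\ \text{ for all }i\in J\text{ and all }j\ne i .
\end{equation}
For $i\in J$ let $[z]_i$ be the mean of $z$ over $B(x_i,2b)$. Split the indices outside $J$ into the set $D_1$ of those whose hole lies in a ball of (S), and the rest $D_2$. Then $\#D_2$ is both $o(\e^{-3})$ and $o(a^{-2})$, as Corollary \ref{cor} requires. Put $R=4m_0+2$.

Given $\delta\in(0,1)$, fix a matrix field $W$ with columns in $\cV(\R^3)$ such that $W=\Id$ near $T_0$ and $\|\nabla(W-W^\infty)\|_2\le\delta$. Write $W_i=W((\cdot-x_i)/a)$.

Let $\psi=\psi_\e\in H^1$ be solenoidal, uniformly bounded, supported in a fixed compact subset of $\Omega$, and zero on $B(x_i,Ra)$ for $i\in D_2$. Define
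\begin{equation}\label{Rdef}
\psi^\flat=\psi-\sum\cC_{y,r}\psi-\sum_{i\in J}\cC_{x_i,b}(\psi-[\psi]_i),\qquad \mathcal R_\e\psi=\psi^\flat-\sum_{i\in J}W_i[\psi]_i ,
\end{equation}
where the first sum runs over the balls $\overline B(y,r)$ of (S) that contain a hole from $D_1$.

For small $\e$ these balls $B(y,2r)$ and the balls $B(x_i,2b)$, $i\in J$, are pairwise disjoint. If $B(y,2r)$ meets a hole from $D_2$, then $\psi=0$ on it and nothing is changed there. Hence $\mathcal R_\e\psi$ vanishes near every hole and near $\partial\Omega$, so it belongs to $V_\e$. By \eqref{cut},
\begin{equation}\label{R1}
\begin{gathered}
\|\mathcal R_\e\psi\|_\infty\le C_\delta,\qquad\|\mathcal R_\e\psi-\psi\|_2^2\le C_\delta b^3\e^{-3}\to0,\\
\sigma^2\|\nabla\psi^\flat\|_2^2\le C\sigma^2\|\nabla\psi\|_2^2+C\e^3\#D_1 .
\end{gathered}
\end{equation}
Since $\psi^\flat$ is constant on $B(x_i,b)$, which contains the support of $W_i$, and since $\sigma^2a=\e^3$,
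\begin{equation}\label{R2}
\sigma^2\|\nabla\mathcal R_\e\psi\|_2^2\le C\sigma^2\|\nabla\psi\|_2^2+(1+C\delta)\,\e^3\sum_{i\in J}|[\psi]_i|_M^2+o(1).
\end{equation}
Here $C$ does not depend on $\delta$.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

\subsection{Estimates of velocity}

The field $v_\e=\sigma^{-2}u_\e$ satisfies, for $z\in V_\e$,
\begin{gather}
\kappa_\e\tfrac{\rm d}{{\rm d}t}(v_\e,z)+\sigma^4(v_\e\cdot\nabla v_\e,z)+\mu\sigma^2(\nabla v_\e,\nabla z)=(f_\e,z),\label{weak}\\
\frac{\kappa_\e}2\|v_\e(t)\|_2^2+\mu\sigma^2\int_0^t\|\nabla v_\e\|_2^2\le\frac{\kappa_\e}2\|v_\e(0)\|_2^2+\int_0^t(f_\e,v_\e).\label{energy}
\end{gather}
By \eqref{data}, $\kappa_\e^{1/2}v_\e(0)\to w^0$. Using (P), or Gronwall's lemma if $\kappa>0$, we obtain
\begin{equation}\label{apriori}
\int_0^T\|v_\e\|_\sigma^2\dd t\le C .
\end{equation}

\subsection{Oscillating test functions}

By \eqref{E2} there are $\delta_\e\to0$ such that $U_i>\delta_\e$ for only $o(\e^{-3})$ indices. We discard these indices. We also discard those with $\nu_\e(B(x_i,s/2))>2\|\rho\|_\infty|B_s|$. For each of the latter, $B(x_i,s/2)$ lies in $\Sigma=\{\rho_\e>2\|\rho\|_\infty\}$. Their number is therefore at most
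\[
8\e^{-3}\int_\Sigma\rho_\e\le16\e^{-3}\|\rho_\e-\rho\|_1=o(\e^{-3}).
\]
Let $J$ consist of the remaining indices, and choose $a\ll b\ll\min\{\e,a/\delta_\e\}$. Since $s\ge c\e$, \eqref{J} holds.

Define $\rho_\e^J$ as in \eqref{E1}, counting only the centers in $J$. Every ball of radius $s/4$ contains at most $Cs^3\e^{-3}$ of them. Hence $\rho_\e^J\le C$, and $\rho_\e^J\to\rho$ in $L^2$.

\begin{lemma}\label{lem-trace}
Let $g$ be a fixed bounded Lipschitz vector field. Uniformly in $z\in H^1(\R^3;\R^3)$,
\[
\e^3\sum_{i\in J}|[z]_i|^2\le C\|z\|_\sigma^2,\qquad\e^3\sum_{i\in J}g(x_i)\cdot[z]_i=(\rho g,z)+o(1)\|z\|_\sigma .
\]
\end{lemma}

\begin{proof}
Let $z_i^s$ be the mean of $z$ over $B(x_i,s)$. Poincar\'e's inequality on dyadic balls gives $|[z]_i-z_i^s|\le C(k_i,|\nabla z|)$, where $k_i=1_{B(x_i,s)}(b+|\cdot-x_i|)^{-2}$. We have $(k_i,k_j)\le C/(b+|x_i-x_j|)$, and $(k_i,k_j)=0$ if $|x_i-x_j|\ge2s$. The row sums of this Gram matrix are thus at most $C(1/b+\delta_\e/a)=o(1/a)$. By Schur's test,
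\[
\e^3\sum_{i\in J}|[z]_i-z_i^s|^2\le o(1)\,\sigma^2\|\nabla z\|_2^2 .
\]
It remains to note that $\e^3\sum_J|z_i^s|^2\le\int\rho_\e^J|z|^2$, and that $\e^3\sum_Jg(x_i)\cdot z_i^s=(\rho_\e^Jg,z)+O(s)\|z\|_2$.
\end{proof}

\begin{proposition}\label{prop-test}
For every $\varphi\in\cV(\Omega)$ there are $\varphi_\e\in V_\e$ with $\|\varphi_\e-\varphi\|_2+\sigma\|\varphi_\e\|_\infty\to0$ and
\begin{equation}\label{test}
\sigma^2(\nabla\varphi_\e,\nabla z)=(\rho M\varphi,z)+o(1)\|z\|_\sigma\qquad\text{uniformly in }z\in V_\e .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi=\varphi'$ be given by Corollary \ref{cor} for the centers in $D_2$. Fix $\delta$, and put $\varphi_\e=\mathcal R_\e\psi$ and $c_i=[\psi]_i$. By \eqref{R1}, $\sigma\|\nabla\psi^\flat\|_2\to0$. Since $\|\psi-\varphi\|_\sigma\to0$, Lemma \ref{lem-trace} gives
\begin{equation}\label{ci}
\e^3\sum_{i\in J}|c_i-\varphi(x_i)|^2\to0 .
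\end{equation}

Let $z\in\cV(\Omega_\e)$ and $i\in J$. The field $Z_i=\cC_{x_i,b}(z-[z]_i)$ equals $-[z]_i$ near the $i$-th hole. The Euler--Lagrange equation of $W^\infty$ therefore gives
\[
\big(\nabla[W^\infty((\cdot-x_i)/a)c_i],\nabla Z_i\big)=-a\,Mc_i\cdot[z]_i .
\]
Also $\nabla Z_i=\nabla z$ on the support of $W_i$. By \eqref{cut} and Poincar\'e's inequality,
\[
\big|(\nabla W_ic_i,\nabla z)+a\,Mc_i\cdot[z]_i\big|\le C\delta a^{1/2}\|\nabla z\|_{L^2(B(x_i,2b))}.
\]
We multiply by $\sigma^2$ and sum over the $O(\e^{-3})$ disjoint balls. This yields
\[
\Big|\sigma^2(\nabla\varphi_\e,\nabla z)-\e^3\sum_{i\in J}Mc_i\cdot[z]_i\Big|\le(C\delta+o(1))\|z\|_\sigma .
\]
By \eqref{ci} and Lemma \ref{lem-trace}, the second term on the left is $(\rho M\varphi,z)+o(1)\|z\|_\sigma$. Now let $\delta\to0$ sufficiently slowly with $\e$, and use \eqref{R1}.
\end{proof}

\subsection{Passing to the limit}

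We use a relative energy argument, as in \cite{Ho}, with a finite dimensional approximation of the limit. We have
\[
\bar v_\e=\kappa_\e^{-1/2}\exp(-t\cL/\kappa_\e)w^0+d_\e,\qquad d_\e(t)=\kappa_\e^{-1}\int_0^t\exp(-(t-t')\cL/\kappa_\e)\,\mathbb Pf(t')\dd t' .
\]
If $\kappa=0$, the kernel is an approximate identity with total mass $\cL^{-1}$, so $d_\e\to u$ in $L^2L^2$. If $\kappa>0$, both terms converge in $L^\infty L^2$ and their sum tends to $u$. It therefore suffices to prove \eqref{strong}.

Let $\gamma>0$. There is a finite dimensional space $F\subset\cV(\Omega)$, with orthogonal projection $\Pi$, such that $y=\Pi\bar v_\e$ satisfies for all $\e$
\begin{equation}\label{gal}
\|y-\bar v_\e\|_{L^2L^2}+\kappa_\e\|y'-\bar v_\e'\|_{L^2L^2}+\kappa_\e^{1/2}\|y-\bar v_\e\|_{L^\infty L^2}\le\gamma .
\end{equation}
Indeed, after rescaling time, the contribution of the first term of $\bar v_\e$ is at most $C\|(\Id-\Pi)\exp(-t\cL)w^0\|_{H^1(0,\infty;H)}$. For the second term, both $d_\e$ and $\kappa_\e d_\e'=\mathbb Pf-\cL d_\e$ range in compact subsets of $L^2(0,T;H)$. Its $L^\infty L^2$ bound follows from $\|g(t)\|_2^2\le2\|g\|_{L^2L^2}\|g'\|_{L^2L^2}$ when $g(0)=0$.

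The three weighted norms in \eqref{gal} are bounded for $y$ itself. Apply Proposition \ref{prop-test} to a basis of $F$ and extend linearly. This turns $y(t)$ into a field $Y(t)\in V_\e$. Put $z=v_\e-Y$. Testing \eqref{weak} with $Y$ and subtracting from \eqref{energy}, we find
\begin{multline*}
\frac{\kappa_\e}2\|z(t)\|_2^2+\mu\sigma^2\int_0^t\|\nabla z\|_2^2\le\frac{\kappa_\e}2\|z(0)\|_2^2\\
+\int_0^t\big[(f_\e-\kappa_\e Y',z)-\mu\sigma^2(\nabla Y,\nabla z)\big]+\sigma^4\int_0^t(v_\e\cdot\nabla v_\e,Y).
\end{multline*}
The initial term is at most $\gamma^2+o(1)$. By \eqref{apriori} and $\kappa_\e\ge\sigma^4$, the convective term is at most
\[
C\sigma^3\sup_t\|Y\|_\infty\le o(1)\,\sigma^2\kappa_\e^{-1/2}=o(1).
\]
Let $\mathcal N^2=\int_0^T\|z\|_\sigma^2$. By Proposition \ref{prop-test}, the middle term equals $\int_0^t(f-\kappa_\e y'-\cL y,z)+o(1)\mathcal N$. By \eqref{gal}, this is at most $(C\gamma+o(1))\mathcal N$.

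By (P), or because $\kappa>0$, the essential supremum in $t$ of the left-hand side is at least $c\mathcal N^2$. Hence
\[
\kappa_\e\|z\|_{L^\infty L^2}^2+\mathcal N^2\le C\gamma^2+o(1),
\]
with $C$ independent of $\gamma$. Finally $\|Y-y\|_2\le o(1)\|y\|_2$. Since $\gamma$ is arbitrary, \eqref{gal} gives \eqref{strong}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec3}

Assume that Darcy's law holds. This gives a lower bound for the dissipation of admissible fields. We show that a failure of (E) would produce a field violating that bound.

\subsection{Poincar\'e inequality and a lower bound}

Take $u_\e^0=0$, and fix $h\in C_c^\infty(0,T)$ with $\int h=1$. Weak convergence bounds $v_\e$ in $L^2L^2$, so \eqref{energy} gives \eqref{apriori}. Let $z_\e\in V_\e$ with $\|z_\e\|_\sigma\le C$, and test \eqref{weak} with $hz_\e$. Since
\[
|(v_\e\cdot\nabla v_\e,z_\e)|\le C\|v_\e\|_2^{1/2}\|\nabla v_\e\|_2^{3/2}\|\nabla z_\e\|_2,
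\]
we obtain
\begin{equation}\label{quasi}
\int_0^Th\,\big[\mu\sigma^2(\nabla v_\e,\nabla z_\e)-(f_\e,z_\e)\big]\dd t=O(\kappa_\e+\sigma^{3/2}).
\end{equation}

Suppose (P) fails. Along a subsequence, the normalized first Stokes eigenfunctions $z_\e$ satisfy $\sigma^2(\nabla z_\e,\nabla\cdot)=\lambda_\e(z_\e,\cdot)$ on $V_\e$ with $\lambda_\e\to0$. Take $f_\e=\beta_\e z_\e$, where $\beta_\e=(\lambda_\e+\kappa_\e+\sigma)^{1/2}\to0$. Then \eqref{quasi} gives $\beta_\e\le C\beta_\e^2$, which is impossible. So (P) holds.

Next let $\varphi\in\cV(\Omega)$ and $f_\e=f=\mu\rho M\varphi$, so that $u=\varphi$. Let $z_\e\in V_\e$ solve $\sigma^2(\nabla z_\e,\nabla\cdot)=(\rho M\varphi,\cdot)$ on $V_\e$. By (P), $\|z_\e\|_\sigma\le C$. Now \eqref{quasi} gives $(\rho M\varphi,z_\e)\to(\rho M\varphi,\varphi)$. In other words,
\begin{equation}\label{min}
\min_{z\in V_\e}\big[\sigma^2\|\nabla z\|_2^2-2(\rho M\varphi,z)\big]\to-(\rho M\varphi,\varphi).
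\end{equation}

\subsection{Blow-up}\label{sec-blow}

Choose an orthonormal basis $e^1,e^2,e^3$ in which $M$ is diagonal. Fix $\varphi^k\in\cV(B_2)$ with $\varphi^k=e^k$ on $B_1$.

We shall prove three times that certain measures $\fm_\e\ge0$ have mass tending to zero. Each time they are supported in a fixed bounded set, and their weak limits are at most $2\rho\dd x$. Suppose the mass does not tend to zero. Then a subsequence converges to $g\dd x$ with $g\ne0$. Choose a Lebesgue point $x_0\in\Omega$ of $g$ and $\rho$ with $g(x_0)>0$, and put $\rho_0=\rho(x_0)$.

Apply the dilation $x\mapsto(x-x_0)/r$ and multiply measures by $r^{-3}$. This gives a configuration of the same type, with $\e,a,\sigma,s$ divided by $r$ and with density $\rho(x_0+r\,\cdot)$. For fixed $r$, \eqref{min} remains true. Now let $r\to0$, choosing for each $r$ a sufficiently small $\e$. We obtain a new sequence, called a \emph{blow-up}, for which we keep the same notation. Its outer domains contain $B_5$, and it has the following properties.
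\begin{itemize}
\item[(B1)] \eqref{size} holds, and $\nu_\e\rightharpoonup\rho_0\dd x$ in $B_5$.
\item[(B2)] If $z_\e\in V_\e$ are bounded in $L^2$ and $(M\varphi^k,z_\e)\to(M\varphi^k,\varphi^k)$, then
\[
\liminf\sigma^2\|\nabla z_\e\|_2^2\ge\rho_0(M\varphi^k,\varphi^k).
\]
\item[(B3)] $\liminf\fm_\e(B_{1/4})>0$.
\end{itemize}
Because $\e$ is chosen after $r$, we can also retain (I) and (S) if they hold originally. In the same way, \eqref{E1} becomes $\rho_\e\to\rho_0$ in $L^1(B_5)$, still with $s\ll\sigma$. The dilation multiplies $a^2\e^{-3}$ by $r$. Thus, if $a=O(\e^{3/2})$ originally, the blow-up satisfies
\begin{equation}\label{transp}
a^2\e^{-3}\to0 .
\end{equation}
All trial fields below are supported in $B_4$, so only $O(\e^{-3})$ centers enter the constructions.

\subsection{A first variation}

Consider a blow-up satisfying (I) and (S), and choose $b$ and $J$ as in \eqref{J}.

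\begin{proposition}\label{prop-var}
Let $\Psi=\Psi_\e$ be scalar functions supported in $B_{3/4}$, with $\|\nabla\Psi\|_\infty+\sigma\|\nabla^2\Psi\|_2\le C$. Then
\[
\e^3\sum_{i\in J}[\nabla\Psi]_i\to0 .
\]
\end{proposition}

\begin{proof}
Fix $l$, choose $k\ne l$, and put $\varphi=\varphi^k$. For small fixed $t\in\R$, the map $\Phi(x)=x+t\Psi(x)e^l$ is bi-Lipschitz with constant at most $2$. It is the identity outside $B_{3/4}$, so it preserves $B_1$. The adjugate of its differential is
\[
G=(1+t\partial_l\Psi)\Id-t\,e^l\otimes\nabla\Psi .
\]
Let $\varphi'\in\cV(B_3)$ be given by Corollary \ref{cor} for the balls $B(\Phi(x_i),2Ra)$, $i\in D_2$. Put $\psi=G\,(\varphi'\circ\Phi)$. By the Piola identity, $\psi$ is solenoidal. It is bounded and vanishes on $B(x_i,Ra)$ for $i\in D_2$. Furthermore,
\[
\sigma\|\nabla\psi\|_2\le C|t|+o(1),\qquad\|\psi-\varphi-t(\partial_l\Psi\,e^k-\partial_k\Psi\,e^l)\|_2\to0 .
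\]
Since $\int\nabla\Psi=0$, it follows that $(M\varphi,\psi)\to(M\varphi,\varphi)$.

We also need a pointwise bound. By \eqref{noamp}, in $B_1$ we have $\psi=G(e^k-\tilde\xi)+o(1)$, where $\tilde\xi=\xi\circ\Phi$ and $|\tilde\xi|_M^2\le M\tilde\xi\cdot e^k$. Since $G=\Id+O(t)$,
\[
|G(e^k-\tilde\xi)|_M^2\le|Ge^k|_M^2-|\tilde\xi|_M^2+C|t||\tilde\xi|_M\le M_{kk}(1+2t\partial_l\Psi)+Ct^2 .
\]
Outside $B_1$, \eqref{noamp} gives $|\psi|_M^2\le|\varphi|_M^2+o(1)$. Thus, uniformly in space,
\[
|\psi|_M^2\le|\varphi|_M^2+2tM_{kk}\partial_l\Psi+Ct^2+o(1).
\]
By \eqref{R2}, Jensen's inequality and (B1),
\[
\sigma^2\|\nabla\mathcal R_\e\psi\|_2^2\le\rho_0(M\varphi,\varphi)+2tM_{kk}\,\e^3\sum_{i\in J}[\partial_l\Psi]_i+Ct^2+C\delta+o(1).
\]
Apply (B2) to $\mathcal R_\e\psi$ and let $\delta\to0$. We get $\liminf t\,\e^3\sum_J[\partial_l\Psi]_i\ge-Ct^2$. Letting $t\to0$ from both sides proves the claim.
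\end{proof}

\subsection{Equidistribution}

Fix $\lambda>0$, and put $\omega=1_{B_{\lambda\sigma}}/|B_{\lambda\sigma}|$ and $\varrho_\e=\nu_\e*\omega$. We claim that $\varrho_\e\to\rho$ in $L^1$. If not, take a blow-up for $\fm_\e=|\varrho_\e-\rho|\dd x$. By (B3) and the choice of a Lebesgue point,
\begin{equation}\label{contra}
\liminf\|\varrho_\e-\rho_0\|_{L^1(B_{1/4})}>0 .
\end{equation}
Let $g_\e\in C_c^1(B_{1/2})$ with $|\nabla g_\e|\le1$. Then $\Psi=g_\e*\omega$ satisfies $|\nabla^2\Psi|\le C/(\lambda\sigma)$. Since $b\ll\sigma$ and only $o(\e^{-3})$ indices lie outside $J$, Proposition \ref{prop-var} gives
\[
\int\varrho_\e\nabla g_\e\dd x=\int\nabla\Psi\dd\nu_\e\to0 .
\]
This holds for every such sequence $g_\e$. By the Hahn--Banach theorem, $\nabla\varrho_\e=\dive F_\e$ in $B_{1/2}$, where $F_\e$ are matrix valued measures whose total variation tends to zero.

We conclude by the argument of Allard's strong constancy lemma \cite{All}, see also \cite{DR}. Let $\zeta\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$. Then
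\[
\zeta(\varrho_\e-\rho_0)=\Delta^{-1}\dive\dive(\zeta F_\e)+\Delta^{-1}\dive\big[(\varrho_\e-\rho_0)\nabla\zeta-F_\e\nabla\zeta\big].
\]
The measures in brackets have a common compact support and tend weakly to zero. The kernel of $\Delta^{-1}\dive$ is locally integrable. So the last term tends to zero in $L^1_{\rm loc}$. The first term on the right is then a locally integrable function. It tends to zero in measure, by the weak $(1,1)$ Calder\'on--Zygmund estimate applied to mollifications of $\zeta F_\e$.

Thus $\varrho_\e\to\rho_0$ in measure on $B_{1/4}$. Since $\varrho_\e\ge0$, it follows that $(\rho_0-\varrho_\e)_+\to0$ in $L^1(B_{1/4})$. By (B1), $\int_{B_{1/4}}(\varrho_\e-\rho_0)\to0$. This contradicts \eqref{contra}.

The claim holds for every $\lambda>0$. Hence \eqref{E1} holds for $s=\lambda_\e\sigma$, if $\lambda_\e\to0$ slowly enough.

\subsection{End of the proof}

Suppose \eqref{E2} fails for this $s$. Take a blow-up for $\fm_\e=\e^3\sum\min\{1,U_i\}\delta_{x_i}$. Consider the cubes $Q$ of a grid of side $s$ that meet $B_{1/4}$. Call $Q$ good if $\nu_\e(5Q)\le2\rho_0|7Q|$. Since $\nu_\e(5Q)\le\int_{7Q}\rho_\e$, every other cube satisfies $\nu_\e(Q)\le2\int_{7Q}|\rho_\e-\rho_0|$. The other cubes therefore carry total mass $o(1)$.

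For a good cube put
\[
h_Q(x)=\min\Big\{1,\sum_{x_j\in5Q}\frac a{|x-x_j|}\Big\}.
\]
This function is superharmonic and agrees with the sum near infinity. So $h_Q=q_Q*|x|^{-1}$ for a measure $q_Q\ge0$ of mass
\[
n_Q=a\,\#\{j:x_j\in5Q\}\le Cs^3/\sigma^2=o(s).
\]
The gradient field $\Xi_Q=\frac12q_Q*(x/|x|)$ satisfies
\[
\dive\Xi_Q=h_Q,\qquad|\Xi_Q|\le n_Q,\qquad|\nabla\Xi_Q|\le h_Q\le1 .
\]
Plancherel's theorem and Minkowski's inequality give
\[
\|\nabla^2\Xi_Q\|_2^2=\|\nabla h_Q\|_2^2=4\pi\int h_Q\dd q_Q\le4\pi n_Q,\qquad\int_{5Q}h_Q^2\le Cn_Q^2s .
\]

Let $\zeta_Q\ge0$ be a standard cut-off, equal to $1$ on $3Q$ and supported in $5Q$. Put $\Xi=\sum\zeta_Q\Xi_Q$, summing over the good cubes. The cubes $5Q$ have bounded overlap, so
\[
\|\nabla\Xi\|_\infty\le C,\qquad\|\nabla^2\Xi\|_2^2\le C\sum n_Q\le C\sigma^{-2},\qquad\dive\Xi\ge\sum\zeta_Qh_Q-o(1).
\]
Let $i\in J$ with $x_i$ in a good cube $Q$. Then $B(x_i,2b)\subset3Q$, and on this ball $|x-x_j|\le\frac32|x_i-x_j|$ for all $j\ne i$. Hence $h_Q\ge\frac23\min\{1,U_i\}$ there. Consequently
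\[
\e^3\sum_{i\in J}[\dive\Xi]_i\ge\tfrac23\fm_\e(B_{1/4})-o(1).
\]
By Proposition \ref{prop-var}, applied to the components of $\Xi$, the left-hand side tends to zero. This contradicts (B3), and (E) follows. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec4}

The main point is to derive (I) from Darcy's law. For an isolated ball the line construction reproduces the Stokes constant $6\pi$ exactly, and for a close pair it gives strictly less than twice this value.

\subsection{Energy of fields carried by lines}

For a function on a plane put $\cE(\chi)=(2\pi)^{-2}\int|\xi||\hat\chi|^2\dd\xi$, where $\hat\chi(\xi)=\int\exp(-\mathrm iy\cdot\xi)\chi(y)\dd y$. This is a multiple of $\iint|\chi(y)-\chi(y')|^2|y-y'|^{-3}\dd y\dd y'$. Therefore truncation does not increase $\cE$, and
\begin{equation}\label{sub}
\cE(\max\{\chi,\chi'\})+\cE(\min\{\chi,\chi'\})\le\cE(\chi)+\cE(\chi'),\qquad\cE(\chi(\cdot/a))=a\,\cE(\chi).
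\end{equation}

\begin{lemma}\label{lem-sharp}
In the setting of Lemma \ref{lem-lines}, regard $\chi_j(\theta,\cdot)$ as a function on the plane $\theta^\perp$. Then for $e\in\R^3$
\[
\|\nabla\Gamma_je\|_2^2\le\frac{3\pi}2|e|^2\sup_\theta\cE(\chi_j(\theta,\cdot)).
\]
\end{lemma}

\begin{proof}
Let $z$ be a Schwartz field. The planar Fourier transform of $y\mapsto\int\theta\cdot z(y+t\theta)\dd t$ is the restriction of $\theta\cdot\hat z$ to $\theta^\perp$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
|(\Gamma_je,z)|^2\le\int9(\theta\cdot e)^2\cE(\chi_j(\theta,\cdot))\dd\theta\ \cdot\ (2\pi)^{-2}\int\!\!\int_{\theta^\perp}\frac{|\theta\cdot\hat z|^2}{|\xi|}\dd\xi\dd\theta .
\]
The first factor is at most $3|e|^2\sup\cE$. In the second factor we exchange the integrations. The measure becomes $(2|\xi|)^{-1}\mathrm d\xi$ on $\R^3$, times the uniform probability measure on the circle $\theta\perp\xi$. The mean of $|\theta\cdot\hat z|^2$ on that circle is at most $\frac12|\hat z|^2$. The second factor is therefore at most
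\[
\frac1{4(2\pi)^2}\int_{\R^3}\frac{|\hat z|^2}{|\xi|^2}\dd\xi=\frac\pi2\|z\|_{\dot H^{-1}}^2 .
\]
The claim follows by duality.
\end{proof}

The capacitary potential of the flat unit disc in $\R^3$ has Dirichlet integral $8$. Its trace on the plane of the disc is the classical function $k_*(y)=\frac2\pi\arcsin\min\{1,1/|y|\}$. Each half space contributes $\cE(k_*)$, so $\cE(k_*)=4$. For small $\beta>0$ put
\[
k=(1-\beta)^{-1}\big(k_*(\cdot/(1+\beta))-\beta\big)_+ .
\]
This radial function has compact support, takes values in $[0,1]$, and equals $1$ for $|y|\le1+\beta$. Moreover $\cE(k)\le4+C\beta$.

Fix $L$. If $|y|\le L$ and $\beta$ is small in terms of $L$, then $\min\{k,k(\cdot-y)\}$ has a positive lower bound on the unit disc that depends only on $L$. By the embedding $\dot H^{1/2}(\R^2)\subset L^4$ and \eqref{sub},
\begin{equation}\label{gain}
\cE(\max\{k,k(\cdot-y)\})\le2\cE(k)-c_L,\qquad c_L>0\text{ independent of }\beta .
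\end{equation}

\subsection{Exclusion of close pairs}

\begin{proposition}\label{prop-I}
If $T_0=\overline B(0,1)$, $a=O(\e^{3/2})$ and Darcy's law holds, then {\rm(I)} holds.
\end{proposition}

\begin{proof}
Suppose (I) fails for some $L$. Let $\fm_\e$ be the part of $\nu_\e$ carried by the centers having a neighbor within $La$, and take a blow-up as in Section \ref{sec-blow}. It satisfies \eqref{transp}.

Choose a maximal family of disjoint pairs of indices whose centers lie in $B_{1/2}$ at distance at most $La$. Let $p$ be the number of pairs. The unpaired centers counted by $\fm_\e(B_{1/4})$ are more than $La$ apart, and each lies within $La$ of a paired center. There are thus at most $27$ of them per paired center. By (B3), $\liminf\e^3p>0$.

Let $\varphi=\varphi^1$. Take the cubes of a grid of side $\beta$ that meet $\overline B_2$, with centers $y_j$. Let $Q_j$ be their open dilates by the factor $1+\beta$, and choose $\eta_j$ as in Lemma \ref{lem-lines}. Let $\pi_\theta$ be the projection onto $\theta^\perp$, and put
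\[
I_j=\{i:\operatorname{dist}(x_i,Q_j)<2a\},\qquad\chi_j(\theta,x)=\max_{i\in I_j}k\Big(\frac{\pi_\theta(x-x_i)}a\Big).
\]
Let $K$ be the union of the balls $\overline B(x_i,(1+\beta)a)$ with $i\in\bigcup I_j$. Lemma \ref{lem-lines} applies with $A\le C_\beta a^2\e^{-3}\to0$ and gives a field $w$. Let $z_\e$ be its mollification at scale $\beta a/2$. Then $z_\e\in V_\e$ and $z_\e\to\varphi$ in $L^2$.

We estimate $\sigma\|\nabla z_\e\|_2$ for fixed $\beta$. The square of the contribution of $r$ is at most $C_\beta\sigma^2a^{-1}A^{3/2}\le C_\beta A^{1/2}\to0$. Terms in which the derivative falls on $\varphi$ or $\eta_j$ contribute at most $C_\beta\sigma$. Since $\sum\eta_j\le1$ and $|\varphi-\varphi(y_j)|\le C\beta$ on $Q_j$, convexity gives
\begin{equation}\label{zest}
\sigma\|\nabla z_\e\|_2\le\Big(\sigma^2\sum_j\|\nabla\Gamma_j\varphi(y_j)\|_2^2\Big)^{1/2}+C\beta\Big(\sigma^2\sum_j\|\nabla\Gamma_j\|_2^2\Big)^{1/2}+o(1).
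\end{equation}
If $I_j$ contains $p_j$ of our pairs, then \eqref{sub} and \eqref{gain} give, for every $\theta$,
\[
\cE(\chi_j(\theta,\cdot))\le a\big((4+C\beta)\#I_j-c_Lp_j\big).
\]
By (B1), $\e^3\#I_j\to\rho_0|Q_j|$. For small $\e$, each pair belongs to some $I_j$ with $y_j\in B_1$, and then $|\varphi(y_j)|=1$. Lemma \ref{lem-sharp} and \eqref{zest} now yield
\[
\limsup\sigma^2\|\nabla z_\e\|_2^2\le6\pi\rho_0\|\varphi\|_2^2-\frac{3\pi}2c_L\liminf\e^3p+C\beta,
\]
with $C$ independent of $\beta$. Since $M=6\pi\Id$, this contradicts (B2) when $\beta$ is small.
\end{proof}

\subsection{End of the proof}

We first prove (i). If (E) and (P) hold, then \eqref{impl} and Theorem \ref{thm1} give \eqref{layer}, and hence Darcy's law. Conversely, Darcy's law implies (I) by Proposition \ref{prop-I}, then (S) by \eqref{impl}, and then (E) and (P) by Theorem \ref{thm2}.

For (ii), put $h=\e^{3/2}/a$, so that $a\ll h\ll1$. Let $\Sigma_h$ be the union of the faces of a cubic grid of side $h$, and choose $\delta_0>0$ with $\overline B_{\delta_0}\subset T_0$. To the $\e$-periodic centers add a maximal $\delta_0a$-separated subset of $\Sigma_h\cap\Omega$. The number of added centers is at most
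\[
Ch^{-1}a^{-2}=Ch\e^{-3}=o(\e^{-3}).
\]
By Remark \ref{rem-per}, \eqref{density} holds with $\rho=1$, and so do (E) and (P). In particular $v_\e=\sigma^{-2}u_\e$ is bounded in $L^2L^2$ by \eqref{apriori}.

The added holes cover $\Sigma_h\cap\Omega$. The restriction of a field in $\cV(\Omega_\e)$ to a grid cube is therefore solenoidal with compact support in that cube, and so it has mean zero. By density, $v_\e(t)$ has mean zero on every grid cube. Since $h\to0$, we conclude that $v_\e\rightharpoonup0$ in $L^2L^2$. \qed

\begin{thebibliography}{99}\small

\bibitem{Al1} G. Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes, I and II, Arch. Ration. Mech. Anal. 113 (1990), 209--259 and 261--298.

\bibitem{Al2} G. Allaire, Continuity of the Darcy's law in the low-volume fraction limit, Ann. Scuola Norm. Sup. Pisa 18 (1991), 475--499.

\bibitem{All} W. K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, Proc. Sympos. Pure Math. 44 (1986), 1--28.

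\bibitem{BOP} D. Basari\'c, F. Oschmann, J. Pan, Qualitative derivation of a density dependent incompressible Darcy law, arXiv:2502.14602.

\bibitem{CCF} A. Chambolle, S. Conti, G. Francfort, Korn--Poincar\'e inequalities for functions with a small jump set, Indiana Univ. Math. J. 65 (2016), 1373--1399.

\bibitem{CM} D. Cioranescu, F. Murat, Un terme \'etrange venu d'ailleurs, Coll\`ege de France Seminar, Vols. II and III, Pitman, 1982.

\bibitem{DR} G. De Philippis, F. Rindler, On the structure of $\mathcal A$-free measures and applications, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{FNN} E. Feireisl, Y. Namlyeyeva, \v S. Ne\v casov\'a, Homogenization of the evolutionary Navier--Stokes system, Manuscripta Math. 149 (2016), 251--274.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{Gi} A. Giunti, Derivation of Darcy's law in randomly perforated domains, arXiv:2101.01046.

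\bibitem{GH} A. Giunti, R. M. H\"ofer, Homogenization for the Stokes equations in randomly perforated domains under almost minimal assumptions on the size of the holes, arXiv:1809.04491.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{Hi} M. Hillairet, On the homogenization of the Stokes problem in a perforated domain, arXiv:1604.04379.

\bibitem{Ho} R. M. H\"ofer, Homogenization of the Navier--Stokes equations in perforated domains in the inviscid limit, arXiv:2209.06075.

\bibitem{HH} R. M. H\"ofer, E. H\"ubner-Rosenau, Homogenization of the Navier--Stokes equations in a randomly perforated domain in the inviscid limit, arXiv:2604.14792.

\bibitem{HV} R. M. H\"ofer, J. J. L. Vel\'azquez, The method of reflections, homogenization and screening for Poisson and Stokes equations in perforated domains, arXiv:1603.06750.

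\bibitem{JLP} W. Jing, Y. Lu, C. Prange, Unified quantitative analysis of the Stokes equations in dilute perforated domains via layer potentials, arXiv:2409.16960.

\bibitem{LY} Y. Lu, P. Yang, Homogenization of evolutionary incompressible Navier--Stokes system in perforated domains, arXiv:2204.01207.

\bibitem{Mi} A. Mikeli\'c, Homogenization of nonstationary Navier--Stokes equations in a domain with a grained boundary, Ann. Mat. Pura Appl. 158 (1991), 167--179.

\bibitem{Ta} L. Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to E. S\'anchez-Palencia, \emph{Non-homogeneous Media and Vibration Theory}, Springer, 1980.

\end{thebibliography}
\end{document}
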